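\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}

\newcommand{\CDH}{\ensuremath{\mathsf{CDH}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bnum}{\mathfrak{b}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\seq}[1]{\langle #1 \rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\title{Countable dense homogeneity of non-metrizable manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the weights of the separable manifolds that are not countable dense homogeneous. In each dimension $n\geq 2$ they are exactly the cardinals $\kappa$ with $\bnum\leq\kappa\leq\cont$. This answers a question of Stepr\=ans and Zhou. The examples come from Pr\"ufer surfaces: the Pr\"ufer surface over a set of reals $Y$ is countable dense homogeneous if and only if $Y$ is a $\lambda$-set, and otherwise it has $\cont$ types of countable dense subsets. The same is true of its finite and countable powers.
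\end{abstract}

\maketitle

\section{Introduction}

Throughout, space means Tychonoff space. For $n\geq1$, an \emph{$n$-manifold} is a space in which every point has an open neighborhood homeomorphic to $\R^n$. Manifolds are not required to be metrizable.

Two countable dense subsets of a space $X$ have the same \emph{type} if some homeomorphism of $X$ takes one onto the other. A separable space with only one type of countable dense subset is called \emph{countable dense homogeneous} (\CDH). Every separable metrizable manifold is \CDH{} by a theorem of Bennett \cite{bennett}. Yang \cite{yang} proved that so is every countable product of connected metrizable manifolds, and Medini and Stepr\=ans \cite{med-step} recently extended this to products of fewer than $\mathfrak{p}$ factors. A survey of the subject and its open problems can be found in \cite{hru-vm-survey}.

Without metrizability the answer depends on the weight. Let $\bnum$ be the least size of a subset of $\omega^\omega$ that is unbounded under eventual domination, so that $\omega_1\leq\bnum\leq\cont$. In 1988 Stepr\=ans and Zhou \cite{step-zhou} showed that every separable manifold of weight less than $\bnum$ is \CDH, and they constructed a separable manifold of weight $\cont$ that is not. These two results meet only when $\bnum=\cont$. The following question goes back to their paper (see also \cite{hru-vm-survey}) and, to our knowledge, has remained open.

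\begin{ques}[Stepr\=ans and Zhou]\label{main-ques}
Is there a separable manifold of weight $\bnum$ that is not \CDH?
\end{ques}

Section \ref{general} introduces a property of subsets that will tell countable dense sets apart. In Section \ref{prufer} we describe the Pr\"ufer surface $P(Y)$ over a set $Y\subset\R$ and state a criterion for its countable dense homogeneity, which is proved in Sections \ref{necessity} and \ref{sufficiency}. In Section \ref{weights} we deduce the following answer to Question \ref{main-ques}. It is a theorem of ZFC.

\begin{thm}\label{thm-main}
Let $n\geq2$ and let $\kappa$ be an infinite cardinal. There is a connected separable $n$-manifold of weight $\kappa$ that is not \CDH{} if and only if $\bnum\leq\kappa\leq\cont$. For such $\kappa$, the manifold can be chosen to be real-analytic and to have exactly $\cont$ types of countable dense subsets.
\end{thm}

We also show that Yang's theorem remains true for connected separable manifolds of weight less than $\bnum$, and fails at weight $\bnum$.

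The criterion says that $P(Y)$ is \CDH{} precisely when $Y$ is a \emph{$\lambda$-set}, that is, when every countable subset of $Y$ is a $G_\delta$ in $Y$. These sets entered the theory of \CDH{} spaces through the work of Fitzpatrick and Zhou \cite{fitz-zhou}. The closest analogue of our criterion concerns the double arrow space. That space is not \CDH{} \cite{arh-vm} and has $\cont$ types of countable dense subsets \cite{hg-arrow}, whereas its versions over saturated $\lambda'$-sets are \CDH{} \cite{hg-hr-vm}.

\section{General remarks}\label{general}

A sequence $\seq{W_k:k<\omega}$ of subsets of a space $X$ is \emph{null} if for every $a\in X$ and every neighborhood $O$ of $a$ there is a neighborhood $O'$ of $a$ such that, for all but finitely many $k$,
$$W_k\cap O'=\emptyset\quad\text{or}\quad W_k\subset O.$$
A null sequence stays null if we shrink its terms or pass to a subsequence.

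We call $A\subset X$ \emph{null-expandable} (in $X$) if for every sequence $\seq{c_k:k<\omega}$ in $A$, repetitions allowed, there is a null sequence of open sets $W_k$ with $c_k\in W_k$. The space $X$ is null-expandable if it is so as a subset of itself. For example, metrizable spaces are null-expandable: take $W_k$ to be the ball of radius $2^{-k}$ around $c_k$.

\begin{lemma}\label{permanence}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The null-expandable subsets of $X$ are closed under subsets, finite unions, and images under homeomorphisms of $X$.
\item If $A\subset X'\subset X$ and $A$ is null-expandable in $X$, then $A$ is null-expandable in $X'$.
\item Let $1\leq m\leq\omega$. If $A_j$ is null-expandable in $X_j$ for each $j<m$, then $\prod_{j<m}A_j$ is null-expandable in $\prod_{j<m}X_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) only unions need a comment. Split a sequence in $A\cup A'$ into the terms that lie in $A$ and the remaining ones, and treat the two parts separately; on a finite part put $W_k=X$. The merge of two null sequences is null. For (b), intersect each $W_k$ with $X'$.

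For (c), let $\seq{c_k}$ be a sequence in $\prod_jA_j$. For each $j$ choose a null sequence of open sets $W^j_k\ni c_k(j)$, and put
$$W_k=\{x: x(j)\in W^j_k\text{ for all }j<\min(m,k)\}.$$
Consider a basic neighborhood $O=\{x:x(j)\in O_j\text{ for all }j<r\}$ of a point $a$. Let $O'_j$ be the neighborhood of $a(j)$ given by the nullity of $\seq{W^j_k:k<\omega}$. Then $O'=\{x:x(j)\in O'_j\text{ for all }j<r\}$ works for $O$.
\end{proof}

\begin{lemma}\label{oscillation}
Let $\Phi$ be a family of continuous functions $X\to\C$ that generates the topology of $X$. If $\diam f[W_k]\to0$ for every $f\in\Phi$, then $\seq{W_k}$ is null.
\end{lemma}

\begin{proof}
A neighborhood $O$ of $a$ contains a set $\{z:|f(z)-f(a)|<2\epsilon\text{ for all }f\in\Phi_0\}$, where $\Phi_0\subset\Phi$ is finite and $\epsilon>0$. Define $O'$ in the same way with $\epsilon$ in place of $2\epsilon$.
\end{proof}

The next observation accounts for the role of $\bnum$ in the positive theorem of Stepr\=ans and Zhou.

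\begin{propo}\label{small-weight}
Every first countable space of weight less than $\bnum$ is null-expandable.
\end{propo}

\begin{proof}
The topology is generated by a family $\Phi$ of fewer than $\bnum$ continuous real functions. Given $\seq{c_k}$, fix a decreasing open base $\{V^j_k:j<\omega\}$ at each $c_k$. For $f\in\Phi$ let $g_f(k)$ be the least $j$ with $\diam f[V^j_k]<2^{-k}$. Choose $g\in\omega^\omega$ that eventually dominates every $g_f$, and apply Lemma \ref{oscillation} to the sets $W_k=V^{g(k)}_k$.
\end{proof}

The same cardinal appears in the following classical fact of Rothberger \cite{rothberger}. We recall its short proof.

\begin{lemma}\label{non-lambda}
If $\bnum\leq\kappa\leq\cont$, there is a set $Y\subset\R$ of size $\kappa$ that is not a $\lambda$-set.
\end{lemma}

\begin{proof}
Identify $\omega^\omega$ with $[0,1]\setminus\Q$ and let $S$ be an unbounded subset of size $\bnum$. Let $Y$ be any set of size $\kappa$ with $S\cup\Q\subset Y\subset\R$. Suppose that $\Q$ is a $G_\delta$ in $Y$. Then $S$ is covered by countably many closed subsets of $[0,1]$ that miss $\Q$. These are compact subsets of $\omega^\omega$, so $S$ is bounded, a contradiction.
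\end{proof}

\section{Pr\"ufer surfaces}\label{prufer}

We use Pr\"ufer's construction in the separable form due to Calabi and Rosenlicht \cite{calabi}; for background see \cite{nyikos}. Fix a non-empty set $Y\subset\R$ and let $U=\C\setminus\R$. For each $y\in Y$ take a line of new points $L_y=\{[y,u]:u\in\R\}$, and put
$$P(Y)=U\cup\bigcup_{y\in Y}L_y,\qquad V_y=U\cup L_y.$$
Define a bijection $\varphi_y:\R^2\to V_y$ by
$$
\varphi_y(u,t)=\begin{cases} y+t(u+\iu), & \text{if } t\neq0,\\ [y,u], & \text{if } t=0.\end{cases}
$$
A subset of $P(Y)$ is open if its preimage under every $\varphi_y$ is open. For $y\neq y'$, the transition map $\varphi_{y'}^{-1}\circ\varphi_y$ is the analytic diffeomorphism $(u,t)\mapsto(u+(y-y')/t,\,t)$ of $\{t\neq0\}$. Hence each $\varphi_y$ is an open embedding, and $U$ keeps its usual topology.

Let $\rho:P(Y)\to\C$ be the identity on $U$ and send $L_y$ to $y$. This map is continuous, since $\rho(\varphi_y(u,t))=y+t(u+\iu)$ for all $u$ and $t$. For $y\in Y$ define $\theta_y:P(Y)\to\C$ by
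$$
\theta_y(z)=\frac{\rho(z)-y}{\overline{\rho(z)}-y}\quad\text{for }z\notin L_y,\qquad \theta_y([y,u])=\frac{u+\iu}{u-\iu}.
$$

\begin{lemma}\label{surface}
$P(Y)$ is a connected separable real-analytic $2$-manifold of weight $|Y|+\omega$. Its topology is generated by $\rho$ and the functions $\theta_y$, $y\in Y$.
\end{lemma}

\begin{proof}
The function $\theta_y$ is clearly continuous on the open set $P(Y)\setminus L_y$. It is continuous on $V_y$ because $\theta_y(\varphi_y(u,t))=(u+\iu)/(u-\iu)$ for all $u$ and $t$. Outside $V_y$ it equals $1$. Thus $V_y=\{z:\theta_y(z)\neq1\}$, and $(\theta_y,\operatorname{Im}\rho)$ maps $V_y$ homeomorphically onto $(S^1\setminus\{1\})\times\R$. So these functions generate the topology and separate points. In particular, $P(Y)$ is Tychonoff.

The planes $V_y$ cover $P(Y)$ and all contain the dense set $U$. Hence $P(Y)$ is connected, separable, and of weight at most $|Y|+\omega$. Finally, $\{[y,0]:y\in Y\}$ is a discrete subspace of size $|Y|$.
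\end{proof}

The \emph{trace} of a set $S\subset P(Y)$ is $\tr(S)=\{y\in Y:S\cap L_y\neq\emptyset\}$.

\begin{lemma}\label{Gdelta-implies}
If $S\subset P(Y)$ is countable and $\tr(S)$ is a $G_\delta$ in $Y$, then $S$ is null-expandable.
\end{lemma}

\begin{proof}
Choose closed sets $F_0\subset F_1\subset\cdots$ in $\R$ that miss $\tr(S)$ and cover $Y\setminus\tr(S)$. Choose finite sets $C_0\subset C_1\subset\cdots$ with union $\tr(S)$.

We check that each family $\{\theta_y:y\in F_k\cap Y\}$ is equicontinuous at every $c\in S$. Since $\rho(c)\notin F_k$, there is $\delta>0$ with $|\rho(c)-y|\geq\delta$ for all $y\in F_k$. Let $y\in F_k\cap Y$ and suppose that $|\rho(z)-\rho(c)|<\delta$. Then $v=\rho(c)-y$ and $w=\rho(z)-y$ are non-zero, so $\theta_y(c)=(v/|v|)^2$ and $\theta_y(z)=(w/|w|)^2$. Therefore
$$
|\theta_y(z)-\theta_y(c)|\leq2\left|\frac{w}{|w|}-\frac{v}{|v|}\right|\leq\frac{4|w-v|}{|v|}\leq\frac{4}{\delta}\,|\rho(z)-\rho(c)|,
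$$
which gives equicontinuity.

Now let $\seq{c_k}$ be a sequence in $S$. We can choose an open set $W_k\ni c_k$ whose images under $\rho$ and under all $\theta_y$ with $y\in(F_k\cap Y)\cup C_k$ have diameter less than $2^{-k}$. Each $y\in Y$ belongs to $F_k\cup C_k$ for all large $k$. By Lemmas \ref{oscillation} and \ref{surface}, $\seq{W_k}$ is null.
\end{proof}

In particular, $U$ is always null-expandable in $P(Y)$, and $P(Y)$ is null-expandable when $Y$ is a $\lambda$-set. The next two sections prove the following criterion.

\begin{thm}\label{thm-prufer}
Let $Y\subset\R$ be non-empty and let $1\leq m\leq\omega$. Then $P(Y)^m$ is \CDH{} if and only if $Y$ is a $\lambda$-set. If $Y$ is not a $\lambda$-set, then $P(Y)^m$ has exactly $\cont$ types of countable dense subsets.
\end{thm}

Taking $Y=\R$, we see that the surface of Calabi and Rosenlicht has $\cont$ types of countable dense subsets.

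\section{Proof of necessity in Theorem \ref{thm-prufer}}\label{necessity}

We begin with the converse of Lemma \ref{Gdelta-implies}. The argument is akin to the classical ones that relate $\lambda$-sets and $\bnum$ to the separation of countable closed sets; see \cite{vd}.

\begin{lemma}\label{implies-Gdelta}
If $S\subset P(Y)$ is countable and null-expandable, then $\tr(S)$ is a $G_\delta$ in $Y$.
\end{lemma}

\begin{proof}
We may assume that $C=\tr(S)$ is non-empty. Choose points $c_k=[y_k,u_k]\in S$ so that every element of $C$ equals $y_k$ for infinitely many $k$. Let $\seq{W_k}$ be a null sequence of open sets with $c_k\in W_k$. Since $\varphi_{y_k}^{-1}[W_k]$ is a neighborhood of $(u_k,0)$, there are a real $v_k\neq0$ and $0<\epsilon_k<2^{-k}$ such that
$$\varphi_{y_k}(v_k,t)\in W_k\quad\text{whenever }|t|<\epsilon_k.$$
Let $I_k$ be the open interval with center $y_k$ and radius $|v_k|\epsilon_k$. The set $G$ of reals that lie in infinitely many $I_k$ is a $G_\delta$ containing $C$. We claim that $G\cap Y=C$.

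Suppose that $y\in(G\cap Y)\setminus C$. For each of the infinitely many $k$ with $y\in I_k$, put $t_k=(y-y_k)/v_k$. Then $0<|t_k|<\epsilon_k$ and
$$\varphi_y(0,t_k)=y+t_k\iu=\varphi_{y_k}(v_k,t_k)\in W_k.$$
These points converge to $[y,0]$, so every neighborhood of $[y,0]$ meets infinitely many $W_k$. But no $W_k$ is contained in the neighborhood $V_y$ of $[y,0]$, because $c_k\notin V_y$. This contradicts nullity.
\end{proof}

This already shows that $P(Y)$ is not \CDH{} when some countable $C\subset Y$ is not a $G_\delta$ in $Y$. Indeed, a countable dense set $E\subset U$ is null-expandable and $E\cup\{[y,0]:y\in C\}$ is not.

To get many types we vary the intersection of the dense set with the lines $L_y$. Distinguishing dense sets by countable subspaces of prescribed local structure is a familiar device; compare \cite{hg-arrow,hru-vm-nearly}.

\begin{propo}\label{many-types}
Suppose that $Y\subset\R$ is not a $\lambda$-set, and let $Z$ be a non-empty space with a null-expandable countable dense subset. Then $X=P(Y)\times Z$ has at least $\cont$ types of countable dense subsets.
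\end{propo}

\begin{proof}
Let $E_0\subset U$ be countable and dense, let $E_1\subset Z$ be countable, dense and null-expandable, and fix $z_0\in E_1$. By Lemmas \ref{permanence}(c) and \ref{Gdelta-implies}, the countable dense set $E=E_0\times E_1$ is null-expandable in $X$.

Fix a countable $C\subset Y$ that is not a $G_\delta$ in $Y$. Call a subset of $C$ \emph{small} if it is a $G_\delta$ in $Y$. Removing countably many points from a $G_\delta$ set leaves a $G_\delta$ set, so subsets of small sets are small. For $B\subset C$ and $A\subset\R$ write
$$\Sigma(B,A)=\{([y,u],z_0):y\in B,\ u\in A\},$$
and abbreviate $\Sigma(\{y\},A)$ to $\Sigma(y,A)$. The set $\Sigma(y,A)$ is homeomorphic to $A$. It is open in $\Sigma(C,A)$, being its intersection with $V_y\times Z$.

By the trace of a set $S\subset\Sigma(C,\R)$ we mean the trace of its projection to $P(Y)$. For countable $S\subset\Sigma(C,\R)$ we have:
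\begin{itemize}
\item[$(\ast)$] $S$ is null-expandable in $X$ if and only if its trace is small.
\end{itemize}
The forward implication follows from Lemma \ref{permanence}(b), applied to $P(Y)\times\{z_0\}$, and Lemma \ref{implies-Gdelta}. The reverse one follows from Lemma \ref{Gdelta-implies} and Lemma \ref{permanence}(a),(c).

For countable $A\subset\R$ let $D_A=E\cup\Sigma(C,A)$. This is a countable dense subset of $X$, and the union is disjoint.\medskip

\noindent\emph{Claim}: If $D_A$ and $D_{A'}$ have the same type, then every point of $A$ has an open neighborhood in $A$ that is homeomorphic to an open subset of $A'$.\medskip

Let $h$ be a homeomorphism of $X$ with $h[D_A]=D_{A'}$. Since $h[E]$ is null-expandable, $(\ast)$ shows that the trace $B'$ of $\Sigma(C,A')\cap h[E]$ is small. Hence $N=E\cup\Sigma(B',A')$ is null-expandable, and so is $h^{-1}[N]$. By $(\ast)$ again, the trace $B$ of $\Sigma(C,A)\cap h^{-1}[N]$ is small. As $C$ is not small, we can fix $y\in C\setminus B$. Then
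\begin{equation}\label{forth}
h[\Sigma(y,A)]\subset D_{A'}\setminus N=\Sigma(C\setminus B',A').
\end{equation}
Let $p\in\Sigma(y,A)$, and take $y'\in C\setminus B'$ with $h(p)\in\Sigma(y',A')$. Since $y'\notin B'$, the set $\Sigma(y',A')$ misses $h[E]$, and so
\begin{equation}\label{back}
h^{-1}[\Sigma(y',A')]\subset D_A\setminus E=\Sigma(C,A).
\end{equation}
Put $O=\Sigma(y,A)\cap h^{-1}[\Sigma(y',A')]$, so that $p\in O$. By \eqref{forth}, and because $\Sigma(y',A')$ is open in $\Sigma(C,A')$, the set $O$ is open in $\Sigma(y,A)$. In the same way \eqref{back} shows that $h[O]$ is open in $\Sigma(y',A')$. This proves the Claim.\medskip

It remains to find $\cont$ suitable sets $A$. Let $A^{(k)}$ be the $k$-th Cantor--Bendixson derivative of $A$. For $n\geq1$, say that $p$ is an \emph{$n$-point} of $A$ if $p\in\bigcap_{k<\omega}A^{(k)}$ and $p$ lies in the closure of $A^{(n-1)}\setminus A^{(n)}$ but not in the closure of $A^{(n)}\setminus A^{(n+1)}$. This notion is unchanged by passing to an open subspace that contains $p$.

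Let $K_n\subset[-1,0]$ be a copy of the ordinal space $\omega^n+1$ whose last point is $0$, and let $A_n=K_n\cup(\Q\cap[0,1))$. For $k<n$, the set $A_n^{(k)}\setminus A_n^{(k+1)}$ is contained in $[-1,0)$ and accumulates at $0$. For $k\geq n$ we have $A_n^{(k)}=\Q\cap[0,1)$. So $0$ is an $n$-point of $A_n$, and $A_n$ has no $j$-point for $j\neq n$.

For a non-empty set $J$ of positive integers let $A_J=\bigcup_{n\in J}(3n+A_n)$. The pieces are clopen in $A_J$, so $A_J$ has an $n$-point if and only if $n\in J$. By the Claim, the sets $D_{A_J}$ have pairwise different types.
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm-prufer}]
Suppose that $Y$ is not a $\lambda$-set. Write $P(Y)^m=P(Y)\times Z$, where $Z=P(Y)^r$ for some $r\leq\omega$ (a single point if $r=0$). The set $U^r$ is separable, dense and null-expandable in $Z$. By Proposition \ref{many-types}, $P(Y)^m$ has at least $\cont$ types of countable dense subsets. It has no more, since its cardinality is $\cont$.
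\end{proof}

\section{Proof of sufficiency in Theorem \ref{thm-prufer}}\label{sufficiency}

Here we show that null-expandable separable manifolds are \CDH, and that so are their countable products when the factors are connected. The homeomorphisms will move points only inside a null sequence of disjoint balls, so that the metric theory can be applied to each ball separately.

A \emph{ball} in an $n$-manifold $M$ is the image of the closed unit ball under an open embedding $\R^n\to M$. Any point of the interior of a ball can be moved to any other by a homeomorphism of $M$ that is the identity off that interior. A \emph{ball system} for a set $C\subset M$ is a family of pairwise disjoint balls whose interiors cover $C$, and which is either finite or can be enumerated as a null sequence.

\begin{lemma}\label{ball-system}
Every countable null-expandable subset $C$ of a manifold has a ball system.
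\end{lemma}

\begin{proof}
Assume that $C=\{c_k:k<\omega\}$ is non-empty, and choose a null sequence of open sets $W_k\ni c_k$. At step $k$, do nothing if $c_k$ lies in a ball already chosen. Otherwise choose a ball inside $W_k$ that contains $c_k$ in its interior, misses the earlier balls, and whose boundary misses $C$. This is possible because a chart provides uncountably many small concentric balls. No point of $C$ lies on the boundary of a chosen ball, so the interiors cover $C$.
\end{proof}

\begin{lemma}\label{gluing}
Let $\B$ be a ball system in $M$. For $B\in\B$ let $h_B:\R\times B\to B$ be continuous, with $h_B(s,z)=z$ for all $z\in\partial B$. Define $h:\R\times M\to M$ to be $h_B$ on $\R\times B$, and put $h(s,z)=z$ for $z\notin\bigcup\B$. Then $h$ is continuous.

In particular, homeomorphisms of the balls of $\B$ that fix their boundaries pointwise extend by the identity to a homeomorphism of $M$.
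\end{lemma}

\begin{proof}
Continuity at $(s,a)$ is clear if $a$ is interior to a ball of $\B$. Otherwise $h(s,a)=a$. Let $O$ be an open neighborhood of $a$. Choose a neighborhood $O'$ of $a$ and a finite $\B_0\subset\B$ such that every ball of $\B\setminus\B_0$ that meets $O'$ is contained in $O$. Let $h_0$ be defined like $h$, using only the balls of $\B_0$. It is continuous by the pasting lemma, and $h_0(s,a)=a$. Then $h$ maps the neighborhood $(\R\times O')\cap h_0^{-1}[O]$ of $(s,a)$ into $O$.

For the last statement, apply this to the given homeomorphisms and to their inverses, ignoring the parameter $s$.
\end{proof}

Inside each ball we use the Inductive Convergence Criterion.

\begin{thm}[{\cite[1.6.2]{vm-book}}]\label{icc}
Let $B$ be a compact metric space, and let homeomorphisms $g_0,g_1,\dots$ of $B$ be chosen recursively. There are numbers $\epsilon_k>0$, each depending only on $g_0,\dots,g_{k-1}$, with the following property. If every $g_k$ moves points by less than $\epsilon_k$, then $\lim_k g_k\circ\dots\circ g_0$ exists and is a homeomorphism of $B$.
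\end{thm}

\begin{propo}\label{one-type}
Any two null-expandable countable dense subsets $D$ and $E$ of a manifold $M$ have the same type.
\end{propo}

\begin{proof}
Let $\B$ be a ball system for $D\cup E$. By Lemma \ref{gluing} it suffices to find, for each $B\in\B$, a homeomorphism of $B$ that fixes $\partial B$ pointwise and maps $D\cap B$ onto $E\cap B$. Both of these sets lie in the interior of $B$ and are dense there, so the usual back-and-forth argument applies.

In detail, enumerate the two sets. Suppose that $H=g_{k-1}\circ\dots\circ g_0$ sends $d_j\in D\cap B$ to $e_j\in E\cap B$ for all $j<k$. If $k$ is even, let $d_k$ be the first unused point of $D\cap B$ and put $z=H(d_k)$. If $k$ is odd, let $e_k$ be the first unused point of $E\cap B$ and put $z=e_k$. Take a ball $V$ of diameter less than $\epsilon_k$ that has $z$ in its interior, lies in the interior of $B$, and misses $\{e_j:j<k\}$. By density, choose the other point of the pair $(d_k,e_k)$ so that $H(d_k)$ and $e_k$ are both interior to $V$. Let $g_k$ send $H(d_k)$ to $e_k$ and be the identity off $V$. The limit given by Theorem \ref{icc} is as required.
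\end{proof}

\begin{coro}\label{criterion}
Every null-expandable separable manifold is \CDH. Conversely, a \CDH{} manifold that has a null-expandable countable dense subset is null-expandable.
\end{coro}

\begin{proof}
The first statement is immediate from Proposition \ref{one-type}. For the second, every countable set is contained in a countable dense set, and Lemma \ref{permanence}(a) applies.
\end{proof}

Together with Proposition \ref{small-weight}, this recovers the positive theorem of Stepr\=ans and Zhou.

We turn to infinite products, where we follow the coordinatewise method of \cite{step-zhou} and \cite{yang}. As in \cite{hg-function}, we group the coordinates into blocks of higher dimension and apply Theorem \ref{icc} within each block. A subset of a product is in \emph{general position} if any two of its points differ in every coordinate. We achieve this by shears, a device also used in \cite{med-step}.

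\begin{lemma}\label{general-position}
Let $X=\prod_{j<\omega}M_j$ be a product of null-expandable manifolds and let $C\subset X$ be countable. Then some homeomorphism of $X$ takes $C$ to a set in general position.
\end{lemma}

\begin{proof}
Let $I$ be either the set of even or the set of odd natural numbers. We first find a homeomorphism $h$ of $X$ that does not change the coordinates in $I$ and satisfies, for all distinct $c,c'\in C$:
\begin{enumerate}[label=(\roman*)]
\item if $c|_I\neq c'|_I$, then $h(c)(j)\neq h(c')(j)$ for every $j\notin I$;
\item if $c|_I=c'|_I$, then $h(c)(j)\neq h(c')(j)$ for some $j\notin I$.
\end{enumerate}

Fix $j\notin I$ and take a ball system for $\{c(j):c\in C\}$. Identify the interior of each of its balls radially with a Euclidean space. The flow of translations in a fixed direction then extends continuously by the identity on the boundary. By Lemma \ref{gluing} we obtain a continuous flow $(\Phi^j_s)_{s\in\R}$ on $M_j$ such that $s\mapsto\Phi^j_s(c(j))$ is injective for every $c\in C$.

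Next choose a continuous $f:\prod_{i\in I}M_i\to\R$ that is injective on $\{c|_I:c\in C\}$. It exists by the Baire category theorem, since the bounded continuous functions that agree at two given distinct points form a proper closed subspace of the Banach space of all bounded continuous functions. For reals $s_j$ to be chosen, define
$$h(x)|_I=x|_I,\qquad h(x)(j)=\Phi^j_{s_jf(x|_I)}(x(j))\quad(j\notin I).$$
This is a homeomorphism, whose inverse is obtained by changing the sign of each $s_j$. Condition (ii) holds for any choice of the $s_j$. If $c|_I\neq c'|_I$, then $h(c)(j)=h(c')(j)$ means that $\Phi^j_{s_j(f(c|_I)-f(c'|_I))}(c(j))=c'(j)$, and this holds for at most one value of $s_j$. Choosing each $s_j$ outside a countable set, we get (i).

Apply this three times, each time to the current image of $C$, with $I$ even, then odd, then even. After the first step any two of the points differ in some odd coordinate. After the second they differ in every even coordinate, and after the third they differ in every coordinate.
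\end{proof}

\begin{thm}\label{products}
Every countable product of connected null-expandable separable manifolds is \CDH.
\end{thm}

\begin{proof}
A finite product of such manifolds is again one, by Lemma \ref{permanence}(c), and so it is \CDH{} by Corollary \ref{criterion}. Consider an infinite product $X=\prod_{j<\omega}M_j$. Grouping the factors in pairs, we may assume that each $M_j$ has dimension at least $2$. Then every bijection between finite subsets of $M_j$ extends to a homeomorphism. Indeed, the complement of a finite set is a connected manifold, and compactly supported homeomorphisms act transitively on a connected manifold.

Let $D,E\subset X$ be countable dense sets, with fixed enumerations. By Lemma \ref{general-position} we may assume that $D\cup E$ is in general position. Write $D_j$ and $E_j$ for their projections to $M_j$. At step $k$ we choose unused points $d_k\in D$ and $e_k\in E$, a ball system $\B_k$ in $M_k$, and homeomorphisms $H^k_j$ of $M_j$ for $j\leq k$, so that:
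\begin{enumerate}[label=(\arabic*)]
\item $H^k_j(d_l(j))=e_l(j)$ for all $j,l\leq k$;
\item $\B_k$ is a ball system for $H^k_k[D_k]\cup E_k$;
\item for $j<k$ we have $H^k_j=g^k_j\circ H^{k-1}_j$, where $g^k_j$ is the identity off the interior of one ball $B\in\B_j$, and is as close to the identity on $B$ as Theorem \ref{icc} requires for the sequence $g^{j+1}_j|_B,\ g^{j+2}_j|_B,\dots$.
\end{enumerate}

If $k$ is even, let $d_k$ be the first unused point of $D$ and put $z_j=H^{k-1}_j(d_k(j))$ for $j<k$. If $k$ is odd, let $e_k$ be the first unused point of $E$ and put $z_j=e_k(j)$ for $j<k$. By (2) and (3), $z_j$ is interior to some $B\in\B_j$. By (1) and general position, $z_j\notin\{e_l(j):l<k\}$. Choose a ball $V_j$ that has $z_j$ in its interior, lies in the interior of $B$, misses $\{e_l(j):l<k\}$, and is small enough for (3).

Only finitely many coordinates are constrained. So by density we can choose the other point of the pair $(d_k,e_k)$, unused, so that $H^{k-1}_j(d_k(j))$ and $e_k(j)$ are interior to $V_j$ for every $j<k$. Let $g^k_j$ send the former to the latter and be the identity off $V_j$. By general position, $d_l(k)\mapsto e_l(k)$ for $l\leq k$ is a bijection between finite subsets of $M_k$. Extend it to a homeomorphism $H^k_k$, and choose $\B_k$ by Lemma \ref{ball-system}. This completes step $k$.

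Fix $j$. On each $B\in\B_j$ the maps $g^k_j\circ\dots\circ g^{j+1}_j$ converge to a homeomorphism of $B$ that fixes $\partial B$ pointwise. By Lemma \ref{gluing} these limits combine to a homeomorphism $G_j$ of $M_j$. By (1), $H_j=G_j\circ H^j_j$ sends $d_l(j)$ to $e_l(j)$ for every $l<\omega$. Hence $\prod_jH_j$ is a homeomorphism of $X$ that maps $D$ onto $E$.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm-prufer}]
If $Y$ is a $\lambda$-set, then $P(Y)$ is a connected null-expandable separable manifold by Lemmas \ref{surface} and \ref{Gdelta-implies}. Apply Theorem \ref{products}.
\end{proof}

\section{The possible weights}\label{weights}

\begin{proof}[Proof of Theorem \ref{thm-main}]
A separable regular space has weight at most $\cont$. A separable manifold of weight less than $\bnum$ is \CDH{} by Proposition \ref{small-weight} and Corollary \ref{criterion}. So the condition on $\kappa$ is necessary.

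Now let $\bnum\leq\kappa\leq\cont$. By Lemma \ref{non-lambda} there is $Y\subset\R$ of size $\kappa$ that is not a $\lambda$-set. By Lemma \ref{surface}, $M=P(Y)\times\R^{n-2}$ is a connected separable real-analytic $n$-manifold of weight $\kappa$. Since $\R^{n-2}$ is null-expandable, Proposition \ref{many-types} gives at least $\cont$ types of countable dense subsets of $M$. There are no more, because $|M|=\cont$.
\end{proof}

Combining Proposition \ref{small-weight} with Theorems \ref{thm-main}, \ref{thm-prufer} and \ref{products}, we obtain two topological descriptions of $\bnum$.

\begin{coro}
For an infinite cardinal $\kappa$ the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\kappa<\bnum$.
\item Every separable manifold of weight at most $\kappa$ is \CDH.
\item $M^\omega$ is \CDH{} for every connected separable manifold $M$ of weight at most $\kappa$.
\end{enumerate}
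\end{coro}

In particular, a separable manifold of weight $\omega_1$ that is not \CDH{} exists if and only if $\bnum=\omega_1$. Taking $Z=[0,1]^\omega$ or $Z=\ell_2$ in Proposition \ref{many-types} also gives separable manifolds of weight $\bnum$, modeled on the Hilbert cube or on Hilbert space, that are not \CDH.

\section{Moore surfaces and questions}

Complex conjugation on $U$ extends to an involution $\sigma$ of $P(Y)$, with $\sigma([y,u])=[y,-u]$. In each chart $\varphi_y$ it is the map $(u,t)\mapsto(-u,-t)$, so the quotient $M(Y)=P(Y)/\sigma$ is again a separable $2$-manifold. It consists of the upper half-plane with a ray attached for each $y\in Y$, and is known as the \emph{Moore surface} over $Y$ (see \cite{nyikos}).

\begin{propo}
$M(Y)$ is \CDH{} if and only if $Y$ is a $\lambda$-set.
\end{propo}

\begin{proof}
Let $q:P(Y)\to M(Y)$ be the quotient map, which is open. It takes null sequences to null sequences. To see this, let $\seq{W_k}$ be null and let $O$ be an open neighborhood of $q(a)$. Choose neighborhoods $O_1$ of $a$ and $O_2$ of $\sigma(a)$ that witness nullity for $q^{-1}[O]$. Then $q[O_1\cap\sigma[O_2]]$ is a witness for $O$, because its preimage is contained in $O_1\cup O_2$.

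Hence $q[U]$ is always null-expandable, and $M(Y)$ is null-expandable if $Y$ is a $\lambda$-set. In the latter case $M(Y)$ is \CDH{} by Corollary \ref{criterion}.

Conversely, suppose that $M(Y)$ is \CDH. By Corollary \ref{criterion} it is null-expandable. Let $C\subset Y$ be countable and non-empty, list it as $\seq{y_k}$ with infinite repetitions, and choose a null sequence of open sets $W_k\ni q([y_k,0])$. Define $I_k$ and $G$ from the sets $q^{-1}[W_k]$ as in the proof of Lemma \ref{implies-Gdelta}. If $y\in(G\cap Y)\setminus C$, that proof shows that every neighborhood of $q([y,0])$ meets infinitely many $W_k$, while no $W_k$ is contained in $q[V_y]$. This is impossible, so $C=G\cap Y$.
\end{proof}

All the \CDH{} manifolds in this paper are null-expandable. We do not know whether this is necessary.

\begin{ques}
Is every \CDH{} manifold null-expandable?
\end{ques}

There is a $\lambda$-set of size $\bnum$ \cite{rothberger}, so Theorem \ref{thm-prufer} yields in ZFC both a \CDH{} and a non-\CDH{} separable surface of weight $\bnum$. Pr\"ufer surfaces cannot do the same at weight $\cont$, because in the Cohen model every $\lambda$-set has size at most $\omega_1$ by a theorem of Miller (see \cite{hg-hr-vm}).

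\begin{ques}
Is there, in ZFC, a \CDH{} manifold of weight $\cont$?
\end{ques}

\end{document}
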